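\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}{\bf\thethm}\ }
\renewenvironment{proof}{\par\noindent{\sc Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fn}{\mathbb{F}_{q^n}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}

\title{Pure Slope $L$-Functions and Attracting Fixed Points}
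\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{\textit{Key words and phrases}. Unit root $L$-function, Dwork's conjecture, $\sigma$-module, fixed point formula, weight space.}}

\begin{abstract}
Grosse-Kl\"onne proved that the $L$-function of the determinant of a pure slope part of an ordinary overconvergent $\sigma$-module, twisted by a locally analytic character $\kappa$, is meromorphic in the two variables $T$ and $\kappa$. We give a short elementary proof. The Teichm\"uller points of an arbitrary Frobenius lift and the unit root eigenvectors both solve contracting recursions along the orbits of $t\mapsto t^q$. This reduces the theorem to Dwork's trace formula on the torus. The proof applies to all continuous characters and to nuclear $\sigma$-modules.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

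An ordinary family of varieties over a finite field of characteristic $p$ gives rise to Euler products in which only the Frobenius eigenvalues of one $p$-adic slope are kept. Their $p$-adic meromorphy was predicted by Dwork and established by Wan \cite{W99}, \cite{Whigh}, \cite{Wone}. Grosse-Kl\"onne \cite{GK} then showed that those of rank one fit into meromorphic families. For an example, let $p$ be odd and consider the curves $y^2=x(x-1)(x-\lambda)$ over the part $X$ of the $\lambda$-line over $\mathbb{F}_p$ where they are smooth and ordinary. At a closed point $\overline{x}$ exactly one of the two Frobenius eigenvalues is a unit $\alpha_{\overline{x}}\in\Zp^{\times}$. A continuous character $\kappa:\Zp^{\times}\to\Cp^{\times}$ gives the series
$$L(\alpha,T,\kappa)=\prod_{\overline{x}\in X}\frac{1}{1-\kappa(\alpha_{\overline{x}})T^{\deg(\overline{x})}},$$
and the assertion is that this is a meromorphic function of the pair $(T,\kappa)$.

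In general, let $K$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $R$, uniformizer $\pi$ and residue field $k=\mathbb{F}_q$. Let $A$ be a flat, weakly complete, weakly finitely generated $R$-algebra lifting a smooth affine $k$-scheme $X$. Let $\widehat{A}$ be its completion and $\sigma$ an $R$-algebra endomorphism of $A$ lifting the $q$-th power map. A $\sigma$-module is a finite free $\widehat{A}$-module with a $\sigma$-linear endomorphism. It is {\it overconvergent} if in some basis its matrix has entries in $A$. It is {\it ordinary} if in some basis its matrix is block upper triangular with diagonal blocks $\Phi_0,\pi\Phi_1,\pi^2\Phi_2,\ldots$, where the $\Phi_j$ are invertible over $\widehat{A}$ (empty blocks are allowed). Take an ordinary overconvergent $\sigma$-module, fix $j$ and put $\alpha=\det\Phi_j$. For a closed point $\overline{x}$ of degree $n$, let $\alpha_{\overline{x}}\in R^{\times}$ be the value of $\alpha\sigma(\alpha)\cdots\sigma^{n-1}(\alpha)$ at the Teichm\"uller lift of $\overline{x}$, and define $L(\alpha,T,\kappa)$ as above. Let $\WW$ be the rigid space over $\Cp$ of locally $K$-analytic characters $R^{\times}\to\Cp^{\times}$.

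\begin{thm}[{\cite[Theorem 0.1]{GK}}]\label{main}
There is a meromorphic function on $\mathbb{A}^1_{\Cp}\times\WW$ whose restriction to $\mathbb{A}^1_{\Cp}\times\{\kappa\}$ continues $L(\alpha,T,\kappa)$, for every $\kappa\in\WW(\Cp)$.
\end{thm}

The proof in \cite{GK} first extends Monsky's trace formula to families of $\sigma$-modules of infinite rank on $X$, which requires orthonormal bases of overconvergent ideals. It then resolves the unit root module by Wan's limiting modules in a Grothendieck group, proves that these modules are functorial and commute with passage to fibres, and ends with a convexity argument. Haessig \cite{Ha} has given a much shorter proof of a special case of Wan's theorem. There $X$ is a torus, $\sigma$ is $t\mapsto t^q$, and a $1$-unit is raised to a fixed exponent in $\Zp$. (He also treats logarithmic growth conditions, which we do not.) Our aim is to prove all of Theorem \ref{main} by means as elementary as those of this special case.

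The method can be seen in rank two. A matrix depending on a parameter $t$ acts on row vectors by
$$(1,z)\begin{pmatrix}1&\pi a_{01}\\ \pi a_{10}&\pi a_{11}\end{pmatrix}=\mu\cdot(1,G),\qquad \mu=1+\pi a_{10}z,\quad G=\frac{\pi(a_{01}+a_{11}z)}{1+\pi a_{10}z}.$$
Since $G$ contracts, the recursion $z(t^q)=G(t,z(t))$ has a unique small solution along each periodic orbit of $t\mapsto t^q$. The unit root is the product of the values of $\mu$ along that orbit. The solution $z(t)$ need not be overconvergent, but $G$ and $\mu$ are, and a fixed point formula involves only these. The main observation is that the Teichm\"uller points of an {\it arbitrary} Frobenius lift solve a recursion of the same kind (Lemma \ref{teich}). So $\sigma$ can be absorbed into $G$, and one theorem about such recursions on affine space covers everything.

In this way Monsky's trace formula is not needed, even in finite rank. We compare only numbers attached to periodic points, so no resolution, Grothendieck group or functoriality statement is needed either. The integrality required for the convexity argument can be read off from the fixed point formula. As the recursions are stable under Galois conjugation, we can work with all continuous characters of $R^{\times}$. They form a union of polydiscs, so no computation with Lubin--Tate groups occurs, and for $K\ne\mathbb{Q}_p$ the result (Theorem \ref{cont}) is stronger than Theorem \ref{main}.

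Several ingredients are borrowed, and we include their proofs. The convexity argument (Lemma \ref{convex}) is Grosse-Kl\"onne's \cite[Lemma 6.1]{GK}. The summation over the torus and the use of an additive character to cut out $X$ are Dwork's \cite{Dw}; for their use with matrices see \cite{W96}, \cite{Whigh}, \cite{Ha}. Letting the additive character vary in a disc is the idea of the $T$-adic sums of Liu and Wan \cite{LW}. Higher slopes are reached through exterior powers, as in \cite{Whigh} and \cite{GK}. The fixed point formula on differential forms (Lemma \ref{lef}) is the $p$-adic form of a device of Ruelle \cite{Ru}, which goes back to Atiyah and Bott. Pollicott \cite{Po} applied such operators to the projective action of positive real matrices. The analogy between Ruelle's and Dwork's operators is noted in \cite{An}, and Ruelle operators of $p$-adic rational maps are studied in \cite{JW}. Finally, for the projective action displayed above, our operator on $0$-forms is Wan's limiting module in the description due to Coleman, see \cite[4.9]{GK}. What we add is the passage to arbitrary contractions, with the reductions that this allows.

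The paper is arranged as follows. Section 1 contains the trace formula for contractions, and section 2 derives a general meromorphy theorem from it. In section 3 we write down the two recursions, and in section 4 we prove Theorem \ref{main}. Section 5 supplies the linear algebra needed for the infinite rank version \cite[Theorem 6.11]{GK}. For Theorem \ref{main} alone, the index sets $I$ below may be taken finite.

\medskip
{\it Notations:} $\OO$ is the ring of integers of $\Cp$, the valuation $\ord$ has $\ord(p)=1$, and $D$ is the open unit disc. $R_n$ is the unramified extension of $R$ of degree $n$. Limits over a countable index set are taken along the complements of finite subsets. Powers of vectors are taken coordinatewise. We put
$$\TT_n=\{t\in\Cp^d;\ t^{q^n}=t\},\qquad \TT=\bigcup_n\TT_n,$$
and identify $\TT_n$ with $\mathbb{A}^d(\Fn)$ by reduction. The points with nonzero coordinates form $\TT_n^{\times}$. For a function $h$ and $t\in\TT_n$ we write
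$$h^{\sigma}(t)=h(t^q),\qquad S_nh(t)=\sum_{i=0}^{n-1}h(t^{q^i}),\qquad P_nh(t)=\prod_{i=0}^{n-1}h(t^{q^i}).$$
Thus $P_n(h^{\sigma})=P_nh$. A square matrix with countable index set is {\it nuclear} if its columns tend to zero in the supremum norm. Over $\OO$ this says that its transpose is completely continuous, and we use the following facts from \cite{Se}. The trace of a nuclear matrix $\Psi$ is invariant under conjugation by topological automorphisms of $\prod\OO$. One has $\det(1-T\Psi)=\exp(-\sum_{n\ge1}\tr(\Psi^n)T^n/n)$, and the coefficient of $T^n$ in this series is, up to sign, the sum of the principal $n\times n$ minors.

\section{Contractions}

This section introduces the functions defined by contracting recursions and proves a trace formula for their products along orbits (\ref{trace}).

\para\label{series} Let $t=(t_1,\ldots,t_d)$ and $z=(z_i)_{i\in I}$ be variables, with $d\ge0$ and $I$ at most countable. For a formal series $f=\sum f_{u,a}t^uz^a$ over $\Cp$ and $c\ge0$ put
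$$v_c(f)=\inf_{u,a}\,(\ord(f_{u,a})-c|u|).$$
We have $v_c(fg)\ge v_c(f)+v_c(g)$, and the series with $v_c(f)>-\infty$ form a complete ring. A series, or a family of series, is {\it overconvergent} if $v_c$ is bounded below on it for some $c>0$. For $0<\theta<1$ the definition gives
\begin{equation}\label{conc}
v_{\theta c}(f)\ge\theta v_c(f)+(1-\theta)v_0(f).
\end{equation}
This has two consequences.

(a) If $f$ is overconvergent and $v_0(f)>0$, then $v_c(f)>0$ for small $c$. Hence $(1+f)^{-1}$ and $\log(1+f)$ are overconvergent.

(b) Let $(f_j)$ be an overconvergent family of series in $t$, and let $\xi_1,\ldots,\xi_d$ be overconvergent series over $\OO$. Then the family $(f_j(\xi))$ is overconvergent and $v_0(f_j(\xi))\ge v_0(f_j)$. Indeed, given $c>0$, we have $v_{c'}(\xi_i)>-c$ for small $c'$, and then $v_{c'}(f_j(\xi))\ge v_c(f_j)$.

\para\label{contr} A {\it contraction} is an overconvergent family $G=(G_i)_{i\in I}$ with $v_0(G_i)>0$ for all $i$ and $v_0(G_i)\to\infty$. By (\ref{conc}), the same two conditions hold for $v_c$ if $c>0$ is small.

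Let $\mathbb{B}$ be the open unit ball in the $\Cp$-Banach space of null sequences indexed by $I$. It is complete, and overconvergent series can be evaluated on $\TT\times\mathbb{B}$. For $t\in\TT$ the map $G_t=G(t,\cdot)$ sends $\mathbb{B}$ to itself with Lipschitz constant $<1$. So for $t\in\TT_n$ the composite
$$G_{t,n}=G_{t^{q^{n-1}}}\circ\cdots\circ G_{t^q}\circ G_t$$
has exactly one fixed point $z(t)$. Equivalently, on each orbit of $t\mapsto t^q$ in $\TT$ the recursion
\begin{equation}\label{rec}
z(t^q)=G(t,z(t))
\end{equation}
has exactly one solution with values in $\mathbb{B}$.

We call a function $\TT\to\Cp$ {\it recursive} if it has the form $t\mapsto h(t,z(t))$ for some contraction $G$ and some overconvergent series $h$. We denote the function by $h$ as well. Two contractions in disjoint sets of $z$-variables together form a contraction. Hence finitely many recursive functions can be described by a single $G$, and the recursive functions form a $\Cp$-algebra.

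\para\label{forms} Let $\Omega=\Omega^+\oplus\Omega^-$ be the algebra of formal differential forms in $z$ over $\OO$, split into its even and odd parts. As a topological module it is a product of copies of $\OO$, one for each monomial $\omega=z^a\bigwedge_{i\in J}dz_i$ with $J\subset I$ finite. For a contraction $G$ and small $c\ge0$ put
$$\gamma_c(\omega)=\sum_{i}a_iv_c(G_i)+\sum_{i\in J}v_c(G_i).$$
Then $\gamma_c(\omega)\ge0$ and $\gamma_c(\omega)\to\infty$. The coefficients of the pullback $G^*\omega=G^a\bigwedge_{i\in J}dG_i$, with $t$ treated as a constant, have $v_c\ge\gamma_c(\omega)$. In particular, if $G$ does not involve $t$ and $w\in\OO[[z]]$, then $wG^*$ is a continuous endomorphism of $\Omega^{\pm}$ with nuclear matrix. In this case we put $\delta^{\pm}(G)=\tr(G^*|\Omega^{\pm})\in\OO$.

\begin{lem}\label{lef}
Let $G$ be a contraction not involving $t$, with fixed point $z_G$, and let $w\in\OO[[z]]$. Then
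$$\tr(wG^*|\Omega^{\pm})=\delta^{\pm}(G)\,w(z_G)\qquad\mbox{and}\qquad\delta^+(G)-\delta^-(G)=1.$$
\end{lem}

\begin{proof}
Let $I$ be finite. Conjugating by the translation $z\mapsto z+z_G$, we may assume $z_G=0$. Give $z_i$ and $dz_i$ degree one. Then $wG^*$ does not lower degrees, and on the graded pieces it acts as $w(0)$ times the pullback by the linear part of $G$. This gives the first formula. If the linear part has eigenvalues $\varepsilon_i$, then $|\varepsilon_i|<1$ and
$$\delta^+(G)-\delta^-(G)=\sum_{a}\varepsilon^a\cdot\sum_{J\subset I}(-1)^{|J|}\prod_{i\in J}\varepsilon_i=\prod_i\frac{1-\varepsilon_i}{1-\varepsilon_i}=1.$$
If $I$ is infinite, replace $G_i$ by $0$ for all $i$ outside a large finite set $I'$. This changes the traces and $w(z_G)$ arbitrarily little. Afterwards these numbers are unaffected by putting $z_i=dz_i=0$ for $i\notin I'$, so the finite case applies.
\end{proof}

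\begin{pro}\label{trace}
Let $G$ be a contraction and let $c>0$ be small and rational. There is a sequence $(\lambda_n)$ with $\lambda_n/n\to\infty$ such that, for every series $w$ with $v_c(w)\ge0$, the coefficient of $T^n$ in
$$F^{\pm}(w,T)=\exp\Big(-\sum_{n\ge1}\frac{T^n}{n\,(q^n-1)^d}\sum_{t\in\TT_n^{\times}}\delta^{\pm}(G_{t,n})\,P_nw(t)\Big)$$
has order at least $\lambda_n$.
\end{pro}

\begin{proof}
Fix a sign. Let $B(t)=\sum_uB_ut^u$ be the matrix of $w(t,\cdot)G_t^*$ on $\Omega^{\pm}$, with $B_u=0$ for $u\notin\mathbb{Z}_{\ge0}^d$. Form the block matrix
$$\Psi=\big(p^{c|u|-c|u'|}B_{qu'-u}\big)_{u,u'\in\mathbb{Z}_{\ge0}^d}.$$
By \ref{forms}, all entries in its column $(u',\omega)$ have order at least $\gamma_c(\omega)+c(q-1)|u'|$. These bounds tend to infinity and do not depend on $w$. So $\Psi$ is nuclear, and the coefficients of $\det(1-T\Psi)$ satisfy the assertion, with $\lambda_n$ the sum of the $n$ smallest bounds.

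It remains to see that $\det(1-T\Psi)=F^{\pm}(w,T)$. We have
$$\tr(\Psi^n)=\sum_{u_0,\ldots,u_{n-1}}\tr(B_{qu_1-u_0}B_{qu_2-u_1}\cdots B_{qu_n-u_{n-1}}),\qquad u_n=u_0.$$
Put $b_i=qu_{i+1}-u_i$, so that $\sum_{i<n}q^ib_i=(q^n-1)u_0$. Every tuple of nonnegative vectors $b_i$ for which $\sum q^ib_i$ is divisible by $q^n-1$ arises exactly once: that equation determines $u_0$, and $u_j=q^{-j}(u_0+\sum_{i<j}q^ib_i)$ is then integral and nonnegative. Orthogonality of the characters of $\TT_n^{\times}$ therefore gives
$$(q^n-1)^d\,\tr(\Psi^n)=\sum_{t\in\TT_n^{\times}}\tr\big(B(t)B(t^q)\cdots B(t^{q^{n-1}})\big).$$
The product on the right is the matrix of $W\,G_{t,n}^*$, where $W=\prod_{i<n}w(t^{q^i},G_{t,i}(z))$ and $G_{t,i}$ is the composite of the first $i$ maps in $G_{t,n}$. By (\ref{rec}) we have $W(z(t))=P_nw(t)$. So the trace of the product is $\delta^{\pm}(G_{t,n})P_nw(t)$ by \ref{lef}.
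\end{proof}

\section{Meromorphic continuation}

We now introduce parameters $U=(U_1,\ldots,U_m)$ and pass from the torus to any affine variety. Let $\mathcal{E}$ be the set of series in $1+T\,\Cp[[T,U]]$ which converge on $\mathbb{A}^1_{\Cp}\times D^m$. It is closed under multiplication.

\begin{lem}\label{convex}
Let $F=\sum_nf_n(U)T^n=\exp(\sum_{n\ge1}a_n(U)T^n/n)$ with $a_n\in\OO[[U]]$. Let $\rho>0$ be rational. Suppose that $\ord f_n(U)\ge\lambda_n$ on the polydisc $\ord(U_j)\ge\rho$, where $\lambda_n/n\to\infty$. Then $F\in\mathcal{E}$.
\end{lem}

\begin{proof}
Write $f_n=\sum_bf_{n,b}U^b$. From $nf_n=\sum_{i=1}^na_if_{n-i}$ we get $n!f_n\in\OO[[U]]$, so $\ord(f_{n,b})\ge-n$. By the maximum principle, $\ord(f_{n,b})+\rho|b|\ge\lambda_n$. For $0<\theta<1$ it follows that
$$\ord(f_{n,b})+\theta\rho|b|\ge\theta\lambda_n-(1-\theta)n.$$
So $F$ converges for all $T$ if $\ord(U_j)>\theta\rho$ for all $j$. Let $\theta$ tend to $0$.
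\end{proof}

\begin{thm}\label{zeta}
Let $g,h_1,\ldots,h_m$ be recursive functions with $S_nh_j(t)\in\Zp$ for all $j$, $n$ and $t\in\TT_n$. For every closed subscheme $Y\subset\mathbb{A}^d_k$ the series
$$Z(Y;T,U)=\exp\Big(\sum_{n\ge1}\frac{T^n}{n}\sum_{t\in Y(\Fn)}P_ng(t)\prod_{j=1}^m(1+U_j)^{S_nh_j(t)}\Big)$$
is a quotient of two elements of $\mathcal{E}$.
\end{thm}

\begin{proof}
(1) We first prove this with the torus $\mathbb{G}_m^d$ in place of $Y$. Describe $g$ and the $h_j$ by one contraction $G$, and take $c>0$ small and rational. Multiplying $g$ by a constant only rescales $T$, so we may assume $v_c(g)\ge0$. Define $F^{\pm}(T,U)$ by the formula in \ref{trace}, with $P_nw(t)$ replaced by
\begin{equation}\label{weight}
P_ng(t)\prod_j(1+U_j)^{S_nh_j(t)}\ \in\ \OO[[U]].
\end{equation}
Choose an integer $\rho\ge2$ with $\rho+v_c(h_j)\ge2$ for all $j$. At a point $U$ with all $\ord(U_j)\ge\rho$, the series
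$$w=g\,\exp\Big(\sum_jh_j\log(1+U_j)\Big)$$
has $v_c(w)\ge0$, and $P_nw(t)$ is the value of (\ref{weight}). Thus $F^{\pm}\in\mathcal{E}$ by \ref{trace} and \ref{convex}. Using $\delta^+-\delta^-=1$ and expanding $(q^n-1)^d$, we find
$$Z(\mathbb{G}_m^d;T,U)=\prod_{i=0}^d\left(\frac{F^-(q^iT,U)}{F^+(q^iT,U)}\right)^{(-1)^{d-i}\binom{d}{i}}.$$

(2) The space $\mathbb{A}^d$ is the disjoint union of the tori in its coordinate subspaces. Recursive functions stay recursive on these subspaces. This settles $Y=\mathbb{A}^d$.

(3) Let $Y$ have equations $f_1,\ldots,f_r$. On $\mathbb{A}^{d+r}$, with additional coordinates $t'_1,\ldots,t'_r$, put $f=\sum_it'_if_i(t)$. Lift each term of $f$ to a term $M$ whose coefficient satisfies $x^q=x$, and put
$$h_0=\sum_M(M+M^p+\cdots+M^{q/p}).$$
This polynomial is recursive. At a point over $\Fn$, the number $S_nh_0$ is the trace of $\sum_MM$ from $W(\Fn)$ to $\Zp$. So it lies in $\Zp$ and reduces to $\tr_{\Fn/\mathbb{F}_p}f$. Let $\zeta$ be a primitive $p$-th root of unity. The sum of $\zeta^{S_nh_0(t,t')}$ over $t'\in\mathbb{A}^r(\Fn)$ is $q^{nr}$ for $t\in Y(\Fn)$ and $0$ otherwise. Now apply step (2) to $g,h_0,h_1,\ldots,h_m$ on $\mathbb{A}^{d+r}$ and specialize the additional parameter $U_0$ to $\zeta-1\in D$. The result is $Z(Y;q^rT,U)$.
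\end{proof}

\section{Unit roots}

In this section we express the numbers $\alpha_{\overline{x}}$ through recursive functions. One recursion gives the Teichm\"uller points (\ref{teich}), and a second one gives an eigenvector (\ref{unit}).

\para Write $A=R[t]^{\dagger}/\mathfrak{a}$, where $R[t]^{\dagger}$ is the ring of overconvergent series in $t_1,\ldots,t_d$ over $R$. This embeds $X$ in $\mathbb{A}^d_k$ and $X(\overline{k})$ in $\TT$. Recall that $1+\pi A\subset A^{\times}$ and $A[1/\pi]\cap\widehat{A}=A$.

The Teichm\"uller lift of $t\in X(\Fn)$ with respect to $\sigma$ is an $R$-algebra homomorphism $\widehat{A}\to R_n$ lifting $t$, and its composite with $\sigma$ is the Teichm\"uller lift of $t^q$ (see \cite[\S2]{Whigh}). It is given by evaluation at a point $\widehat{t}\in R_n^d$ with $\widehat{t}\equiv t\bmod\pi$. We regard $a\in\widehat{A}$ as the function $t\mapsto a(\widehat{t}\,)$ on $X(\overline{k})$. Then $\sigma(a)=a^{\sigma}$, and expanding the Euler product gives
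\begin{equation}\label{euler}
L(\alpha,T,\kappa)=\exp\Big(\sum_{n\ge1}\frac{T^n}{n}\sum_{t\in X(\Fn)}\kappa(P_n\alpha(t))\Big).
\end{equation}

\begin{lem}\label{teich}
There are a contraction $G(t,y)$ in $d$ variables $y$ and a $d$-tuple $\xi(t,y)$ of overconvergent series, all with coefficients in $R$, such that the solution $y(t)$ of {\rm(\ref{rec})} satisfies $\xi(t,y(t))=\widehat{t^q}$ for all $t\in X(\overline{k})$.
\end{lem}

\begin{proof}
Lift the tuple of the $\sigma(t_i)$ to $\widetilde{\sigma}(t)=t^q+\pi f(t)$ with $f\in(R[t]^{\dagger})^d$. Then $\widetilde{\sigma}(\widehat{t}\,)=\widehat{t^q}$ on $X(\overline{k})$. Since $\pi$ divides $q$, applying $\widetilde{\sigma}$ turns congruences modulo $\pi$ into congruences modulo $\pi^2$. Put
$$\xi=\widetilde{\sigma}(t)+\pi y,\qquad G=\pi^{-1}\big(\widetilde{\sigma}(\xi)-\widetilde{\sigma}(t^q)\big).$$
As $\xi\equiv t^q\bmod\pi$, we have $G\equiv0\bmod\pi$, so $G$ is a contraction by \ref{series}(b). For $t\in X(\overline{k})$ the vector $y(t)=\pi^{-1}(\widetilde{\sigma}(\widehat{t}\,)-\widetilde{\sigma}(t))$ is likewise divisible by $\pi$. It satisfies $\xi(t,y(t))=\widehat{t^q}$, hence $G(t,y(t))=y(t^q)$. So it is the solution of (\ref{rec}).
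\end{proof}

Given $a\in A$ and a lift $\widetilde{a}\in R[t]^{\dagger}$, we put $a^{\flat}=\widetilde{a}(\xi)$. This is a recursive function on all of $\TT$, and on $X(\overline{k})$ it equals $a^{\sigma}$.

\para\label{normal} A matrix over $A$ is {\it nuclear overconvergent} if it lifts to a nuclear matrix over $R[t]^{\dagger}$ whose entries form an overconvergent family. Let $\MM=(a_{ij})$ be such a matrix, indexed by $\{0\}\sqcup I$. We call it {\it normal} if $a_{00}\in A^{\times}$ and the lift can be chosen with all other entries divisible by $\pi$. For a finite matrix over $A$ this just means that $a_{00}$ is a unit and all other entries lie in $\pi A$. We call $\beta\in\widehat{A}^{\times}$ a {\it unit root} if
$$\MM\ee^{\sigma}=\beta\ee$$
for some normal $\MM$ and some column $\ee$ over $\widehat{A}$ whose $0$-th entry is a unit.

Let $\UU$ be the set of recursive functions given by a contraction over $R$ and a series over $R$ congruent to $1$ modulo $\pi$. By \ref{series}(a) it is a group under multiplication.

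\begin{pro}\label{unit}
Let $\alpha$ be a quotient of two unit roots. There are $b\in A^{\times}$ and $\mu\in\UU$ with $P_n\alpha=P_nb\cdot P_n\mu$ on $X(\Fn)$ for all $n$.
\end{pro}

\begin{proof}
The conclusion is stable under quotients, so we may assume $\MM\ee^{\sigma}=\alpha\ee$ as in \ref{normal}. Dividing $\MM$ and $\alpha$ by $b=a_{00}$, we may assume $a_{00}=1$. With new variables $(z_i)_{i\in I}$ and the lifts from \ref{normal}, put
$$\mu=1+\sum_{i\in I}z_ia_{i0}^{\flat},\qquad G_j=\mu^{-1}\Big(a_{0j}^{\flat}+\sum_{i\in I}z_ia_{ij}^{\flat}\Big)\quad(j\in I).$$
By \ref{series}, adjoining the $G_j$ to the contraction of \ref{teich} gives a contraction in the variables $(y,z)$, and $\mu\in\UU$. On $X(\overline{k})$ the recursion says that the row $\zz(t)=(1,z(t))$ satisfies $\zz\MM^{\sigma}=\mu\zz^{\sigma}$. Multiplying by $\ee^{\sigma^2}$ on the right gives
$$\alpha^{\sigma}\cdot(\zz\ee^{\sigma})=\mu\cdot(\zz\ee^{\sigma})^{\sigma}.$$
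The values of $\zz\ee^{\sigma}$ are units, since $z(t)\in\mathbb{B}$ and the $0$-th entry of $\ee$ is a unit. Applying $P_n$ and cancelling gives $P_n\alpha=P_n\mu$.
\end{proof}

\begin{lem}\label{wedge}
For an ordinary overconvergent $\sigma$-module, each $\beta_j=\det\Phi_0\cdots\det\Phi_j$ is a unit root. Hence $\det\Phi_j=\beta_j/\beta_{j-1}$, where $\beta_{-1}=1$, is a quotient of two unit roots.
\end{lem}

\begin{proof}
Let $r_i$ be the size of $\Phi_i$, and put $r=\sum_{i\le j}r_i$ and $s=\sum_{i\le j}ir_i$. Invert $\pi$ and multiply the basis vectors of the $i$-th block by $\pi^{(s+1)i}$. The new matrix $\HH$ has the same diagonal blocks $\pi^i\Phi_i$, and the blocks above them are divisible by $\pi^{s+1}$. Let $\bigwedge^r\HH$ be its matrix of $r\times r$ minors, with the index $0$ standing for the first $r$ basis vectors. Then the $0$-th column of $\mathcal{N}=\pi^{-s}\bigwedge^r\HH$ has entries $\beta_j,0,\ldots,0$, and all other columns are divisible by $\pi$.

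By overconvergence there is an invertible matrix $\cS$ over $\widehat{A}[1/\pi]$ such that $\cS\mathcal{N}(\cS^{\sigma})^{-1}$ has entries in $A[1/\pi]$. Approximate $\cS$ and $\cS^{-1}$ by matrices $\cS_1$ and $\cS_2$ over $A[1/\pi]$, so closely that $\mathcal{V}=\cS^{-1}\cS_1$ and $\cS_2\cS_1$ are congruent to $1$ modulo $\pi\widehat{A}$. The second congruence makes $\cS_1$ invertible over $A[1/\pi]$. Thus
$$\MM=\mathcal{V}^{-1}\mathcal{N}\mathcal{V}^{\sigma}=\cS_1^{-1}\big(\cS\mathcal{N}(\cS^{\sigma})^{-1}\big)\cS_1^{\sigma}$$
has entries in $A[1/\pi]\cap\widehat{A}=A$. It is congruent to $\mathcal{N}$ modulo $\pi$, hence normal. Take for $\ee$ the $0$-th column of $\mathcal{V}^{-1}$.
\end{proof}

\section{Weight space}

Here we put coordinates on the characters of $R^{\times}$ and deduce Theorem \ref{main} from \ref{zeta} and \ref{unit}.

\para\label{chars} Write $R^{\times}\cong R^{\times}_{\rm tors}\times\Zp^m$ with $m=[K:\mathbb{Q}_p]$, and let $\ell_1,\ldots,\ell_m:R^{\times}\to\Zp$ be the projections. The group $R^{\times}_{\rm tors}$ is cyclic. So every continuous character $R^{\times}\to\Cp^{\times}$ is uniquely of the form
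$$\kappa_{s,U}(r)=r^s\prod_{j=1}^m(1+U_j)^{\ell_j(r)},\qquad 0\le s<|R^{\times}_{\rm tors}|,\quad U\in D^m.$$
Let $\WW^{\rm cont}$ be the disjoint union of these copies of $D^m$, one for each integer $s$ in this range.

\begin{lem}\label{conj}
Let $\nu\in\UU$. Then $P_n\nu$ maps $\TT_n$ to $1+\pi R$, and there are recursive functions $h_1,\ldots,h_m$ with $S_nh_j=\ell_j(P_n\nu)$ on $\TT_n$ for all $n$.
\end{lem}

\begin{proof}
Let $t\in\TT_n$. The fixed point $z(t)$ is the limit of the iterates of $0$ under $G_{t,n}$, so its coordinates lie in $R_n$. The Frobenius automorphism of $R_n/R$ sends $t$ to $t^q$, hence $z(t)$ to $z(t^q)$ and $\nu(t)$ to $\nu(t^q)$. It therefore fixes $P_n\nu(t)$, which proves the first claim.

The logarithm identifies $R^{\times}/R^{\times}_{\rm tors}$ with a lattice in $K$. So there are $c_j\in K$ with $\ell_j(r)=\tr_{K/\mathbb{Q}_p}(c_j\log r)$. An embedding $\tau:K\to\Cp$ over $\mathbb{Q}_p$ acts on $k$ by $x\mapsto x^{p^i}$ for some $i\ge0$. As ${\rm Gal}(\overline{K}/K)$ maps onto ${\rm Gal}(\overline{k}/k)$, we can extend $\tau$ to an isometric automorphism of $\Cp$ with $\tau(t)=t^{p^i}$ for all $t\in\TT$. If $h$ is recursive, then so is $\tau\circ h$: apply $\tau$ to the coefficients of $G$ and $h$, and substitute $t^{p^i}$ for $t$. The function $\log\nu$ is recursive by \ref{series}(a), so we may take $h_j=\sum_{\tau}\tau\circ(c_j\log\nu)$.
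\end{proof}

\begin{thm}\label{cont}
Let $\alpha$ be a quotient of two unit roots. Then $L(\alpha,T,\kappa)$ is the quotient of two holomorphic functions on $\mathbb{A}^1_{\Cp}\times\WW^{\rm cont}$, both equal to $1$ at $T=0$.
\end{thm}

\begin{proof}
Take $b$ and $\mu$ from \ref{unit} and write $b^q/\sigma(b)=1+\pi a$ with $a\in A$. Put
$$g=b^{\flat}\mu,\qquad\nu=(1+\pi a^{\flat})\mu^{q-1}\in\UU.$$
On $X(\Fn)$ we have $P_ng=P_n\alpha$ and $P_n\nu=(P_n\alpha)^{q-1}$. Let $h_1,\ldots,h_m$ be the functions which \ref{conj} attaches to $\nu$, divided by the unit $q-1$ of $\Zp$. Then $S_nh_j$ takes values in $\Zp$ on all of $\TT_n$, and it equals $\ell_j(P_n\alpha)$ on $X(\Fn)$. By (\ref{euler}), the series $L(\alpha,T,\kappa_{s,U})$ is the series $Z(X;T,U)$ formed with $g^s,h_1,\ldots,h_m$. Now apply \ref{zeta}.
\end{proof}

\para\label{pull} {\sc Proof of Theorem \ref{main}:} By \ref{wedge}, Theorem \ref{cont} applies to $\alpha=\det\Phi_j$. About $\WW$ we need only that $\kappa\mapsto\kappa(r)$ is holomorphic on it for each $r\in R^{\times}$. This is part of its definition in \cite[5.2]{GK}, which rests on \cite{ST}: each component is the quotient of $D$ by a finite group, and $\kappa(r)$ is given by an invariant power series on $D$.

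Taking for $r$ a generator of $R^{\times}_{\rm tors}$, we see that the integer $s$ of \ref{chars} is constant on each component of $\WW$. If $r_1,\ldots,r_m\in R^{\times}$ is the basis of the factor $\Zp^m$, then $U_j=\kappa(r_j)r_j^{-s}-1$ is holomorphic with values in $D$. So the inclusion $\WW\to\WW^{\rm cont}$ is a morphism of rigid spaces. Pull back the two functions of \ref{cont}. The denominator is $1$ at $T=0$, so it vanishes identically on no line $\mathbb{A}^1_{\Cp}\times\{\kappa\}$. The quotient is the required meromorphic function.\hfill$\Box$

\section{Infinite rank}

Theorem \ref{cont} already allows infinite normal matrices. To recover \cite[Theorem 6.11]{GK} we only need a substitute for Lemma \ref{wedge}.

\para Following \cite[6.10]{GK}, call $\alpha\in\widehat{A}^{\times}$ {\it ordinary geometric} if there are a nuclear matrix $\HH$ over $\widehat{A}$ and finite sets of indices $J_0\subset\ldots\subset J_j$ with the following properties.

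(i) There are mutually inverse matrices $\cS,\cS'$ over $\widehat{A}$ such that $\MM_0=\cS\HH\cS'^{\sigma}$ is nuclear overconvergent. All products are required to converge entrywise.

(ii) For $0\le l\le j$, the columns of $\HH$ with index in $J_l$ vanish outside the rows with index in $J_l$, and all other columns are divisible by $\pi^{l+1}$.

(iii) The principal minor of $\HH$ on $J_l$ is $\pi^{s_l}\beta_l$, where $s_l=\sum_{i=1}^li\,|J_i-J_{i-1}|$ and $\beta_l$ is a unit. Moreover $\alpha=\beta_j/\beta_{j-1}$, where $\beta_{-1}=1$.

\begin{thm}
The conclusions of Theorems \ref{main} and \ref{cont} hold for every ordinary geometric $\alpha$.
\end{thm}

\begin{proof}
The elements $\alpha$ and $\alpha^{\sigma}$ have the same $L$-series. So by \ref{cont} and \ref{pull} it suffices to show that $\beta^{\sigma}$ is a unit root for each $\beta=\beta_l$.

We begin with a remark on lifts. The entries of a lift of a nuclear overconvergent matrix reduce modulo $\pi$ to polynomials of bounded degree, so only finitely many reductions occur. For an entry in $\pi A$, this reduction is also the reduction of an element of $\mathfrak{a}$. Choose one such element for each nonzero reduction of this kind, and subtract it. The new lift is still nuclear and overconvergent, and now every entry in $\pi A$ has a lift divisible by $\pi$. In particular, nuclear overconvergence is preserved by dividing a matrix by $\pi$ when its entries allow this.

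Put $r=|J_l|$ and let the index $0$ stand for $J_l$. By (ii) and (iii), the matrix $\pi^{-s_l}\bigwedge^r\HH$ has the entries $\beta,0,0,\ldots$ in its $0$-th column, and its other columns are divisible by $\pi$. Let $\ee$ be the $0$-th column of $\bigwedge^r\cS$ and $\ff$ the $0$-th row of $\bigwedge^r\cS'$. By the Cauchy--Binet formula, $\MM=\pi^{-s_l}\bigwedge^r\MM_0$ is integral and
$$\ff\ee=1,\qquad\MM\ee^{\sigma}=\beta\ee,\qquad\MM\equiv\beta\,\ee\ff^{\sigma}\bmod\pi.$$
By the remark, $\MM$ is nuclear overconvergent.

Truncating and approximating $\ff$ and $\beta^{-1}\ee^{\sigma}$, we find a row $\ff_1$ and a column $\ee_1$ over $A$, both of finite support, with $\ff_1\ee\equiv1$ and $\MM\ee_1\equiv\ee$ modulo $\pi^2$. Put $\vv=\MM\ee_1$ and $\ww=\ff_1\MM$. Then $\MM-\vv\ww=\pi\MM'$ with $\MM'$ nuclear overconvergent. Modulo $\pi^2$ we have $\ww\vv^{\sigma}\equiv\beta$ and $\MM\vv^{\sigma}\equiv\beta\vv$, so $\MM'\vv^{\sigma}\equiv0\bmod\pi$. Now factor $\MM$ and exchange the factors:
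$$\MM=\mathcal{P}\mathcal{Q},\qquad\mathcal{P}=\begin{pmatrix}\vv&\pi\cdot{\rm id}\end{pmatrix},\quad\mathcal{Q}=\begin{pmatrix}\ww\\ \MM'\end{pmatrix},\qquad\mathcal{Q}\mathcal{P}^{\sigma}=\begin{pmatrix}\ww\vv^{\sigma}&\pi\ww\\ \MM'\vv^{\sigma}&\pi\MM'\end{pmatrix}.$$
The last matrix is nuclear overconvergent by \ref{series}, and normal by the remark. The column $\ee'=\mathcal{Q}\ee^{\sigma}$ has the unit $\ww\ee^{\sigma}$ as its $0$-th entry, and
$$\mathcal{Q}\mathcal{P}^{\sigma}\,\ee'^{\sigma}=\mathcal{Q}(\MM\ee^{\sigma})^{\sigma}=\beta^{\sigma}\ee'.$$
So $\beta^{\sigma}$ is a unit root.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, {\it Period mappings and differential equations. From $\mathbf{C}$ to $\mathbf{C}_p$}, arXiv:math/0203194.

\bibitem{Dw} B. Dwork, {\it On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. {\bf 82} (1960), 631--648.

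\bibitem{GK} E. Grosse-Kl\"onne, {\it On families of pure slope $L$-functions}, Doc. Math. {\bf 8} (2003), 1--42; arXiv:1408.3336.

\bibitem{Ha} C. D. Haessig, {\it Meromorphy of the rank one unit root $L$-function revisited}, arXiv:1311.1709.

\bibitem{JW} Y. Jiang and C. Wu, {\it Ruelle's zeta function for non-Archimedean rational maps}, arXiv:2508.19374.

\bibitem{LW} C. Liu and D. Wan, {\it $T$-adic exponential sums over finite fields}, Algebra Number Theory {\bf 3} (2009), 489--509.

\bibitem{Po} M. Pollicott, {\it Maximal Lyapunov exponents for random matrix products}, Invent. Math. {\bf 181} (2010), 209--226.

\bibitem{Ru} D. Ruelle, {\it Zeta-functions for expanding maps and Anosov flows}, Invent. Math. {\bf 34} (1976), 231--242.

\bibitem{ST} P. Schneider and J. Teitelbaum, {\it $p$-adic Fourier theory}, Doc. Math. {\bf 6} (2001), 447--481.

\bibitem{Se} J.-P. Serre, {\it Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES {\bf 12} (1962), 69--85.

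\bibitem{W96} D. Wan, {\it Meromorphic continuation of $L$-functions of $p$-adic representations}, Ann. of Math. {\bf 143} (1996), 469--498.

\bibitem{W99} D. Wan, {\it Dwork's conjecture on unit root zeta functions}, Ann. of Math. {\bf 150} (1999), 867--927.

\bibitem{Whigh} D. Wan, {\it Higher rank case of Dwork's conjecture}, J. Amer. Math. Soc. {\bf 13} (2000), 807--852.

\bibitem{Wone} D. Wan, {\it Rank one case of Dwork's conjecture}, J. Amer. Math. Soc. {\bf 13} (2000), 853--908.

\end{thebibliography}

\end{document}
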